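\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{E}}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\q}[1]{\mathbf{Q}\left\{#1\right\}}
\newcommand{\eq}{\mathbf{E}_{\mathbf{Q}}}
\newcommand{\I}[1]{\mathbf{1}_{[#1]}}
\newcommand{\Pos}{\mbox{\textsl{Pos}}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Ballot theorems for arbitrary multisets\\ and random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to absolute constant factors, the probability that a uniformly random ordering of arbitrary real numbers has all its partial sums positive. This answers a question of Addario-Berry and Reed. We also prove a sharp lower bound for this probability in terms of the second moment. As a consequence we obtain ballot theorems for random walks with any step distribution, and we show by examples that the logarithmic factor appearing there cannot be improved.
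\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose an election with $n$ voters is won by a margin of $k$, and the ballots are opened in uniformly random order. \citet{bertrand} showed that the winner leads from start to finish with probability exactly $k/n$. In other words, if $S_1,\ldots,S_n$ are the partial sums of a random ordering of $n$ numbers $\pm1$ with total $k>0$, then
\[
\p{S_j>0~\forall~1\le j\le n}=\frac kn .
\]
The formula survives for integer steps that are at most $1$; see \citet{dm}, \citet{takacs} and \citet{kallenberg} for this and for further extensions.

For general steps one can ask for the order of magnitude. \citet{abr} proved that a random walk with mean zero and finite positive variance, conditioned to end near $k$, stays positive with probability of order $\max\{k,1\}/n$, provided $k=O(\sqrt n)$.\footnote{Their Theorem 1 concerns the joint probability. Its denominator is printed as $n^{1/2}$ in the arXiv version, and the proof shows that $n^{3/2}$ is meant.} They gave examples in which this fails when the variance is infinite or $k$ is large. They traced both failures to the composition of the multiset of steps, and asked which multisets with sum $k$ have ballot probability of order $k/n$.

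Much more is known about independent steps. Local asymptotics for walks kept positive were found by \citet{ad} and \citet{caravenna} in the Gaussian case, and by \citet{vw} and \citet{doney} for walks attracted to a stable law. Under moment conditions there are uniform approximations \citep{gx}, full expansions \citep{dtw,tarasov} and versions for triangular arrays \citep{xu}. All of these assume that the walk has a scaling limit. For exchangeable steps, bounds on the probability of staying positive are known when the law is invariant under sign changes \citep{bb,iy}, which rules out a prescribed positive sum. We know of no earlier solution to the question about multisets.

Our main result is that, for \emph{every} multiset of $n$ real numbers with sum $k>0$,
\begin{equation}\label{eq:intro}
\p{S_j>0~\forall~1\le j\le n}=\Theta\Bigg(\frac1n\exp\Bigg\{\sum_{j=1}^n\frac{\p{0<S_j<k}}{j}\Bigg\}\Bigg),
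\end{equation}
with absolute implied constants. There is a similar formula for any starting height. Thus the ballot probability has order $k/n$ if and only if the sum in (\ref{eq:intro}) is $\log k+O(1)$. We also show that the elements $x_1,\ldots,x_n$ of the multiset always satisfy
\begin{equation}\label{eq:intro2}
\p{S_j>0~\forall~1\le j\le n}\ \ge\ \frac kn\cdot\frac{\sum_i|x_i|}{\sum_i x_i^2},
\end{equation}
with equality in Bertrand's case. So the finite variance ballot theorem needs neither independence nor a restriction on $k$, once the second moment is computed from the steps that actually occur.

By conditioning on the multiset of steps, these results apply to all random walks. We find the ballot probability of an arbitrary walk up to a factor that is logarithmic in how atypical the endpoint is. This factor is bounded in the range of any local limit theorem. For typical endpoints which the walk first passes in time $o(n)$, we obtain an asymptotic equality. No moment or domain of attraction is assumed.

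The shape of (\ref{eq:intro}) comes from the identities of \citet{andersen} and \citet{spitzer}, which replace partial sums by sums over the cycles of a random permutation. For independent steps and a geometric number of them, these cycle sums form a Poisson process. For a fixed multiset they do not, and the main new step is to prove that their generating functional is nevertheless within a constant factor of the Poisson one.

\subsection*{Outline}
Section \ref{sec:general} proves (\ref{eq:intro}), and Section \ref{sec:second} proves (\ref{eq:intro2}) together with an upper bound. Random walks are treated in Section \ref{sec:walks}. Section \ref{sec:examples} contains examples and counterexamples, and Section \ref{sec:conclusion} lists some remaining questions.

\section{A ballot theorem for all multisets}\label{sec:general}

In this section and the next, $x_1,\ldots,x_n$ are fixed real numbers, $(X_1,\ldots,X_n)$ is a uniformly random ordering of them, and $S_j=X_1+\cdots+X_j$, with $S_0=0$. For $B\subseteq[n]=\{1,\ldots,n\}$ put $s(B)=\sum_{i\in B}x_i$. We write $y^{\pm}=\max\{\pm y,0\}$, and $C$ denotes an absolute constant whose value may change between occurrences. Define a measure on $\R$ by
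\[
\nu(I)=\sum_{j=1}^n\frac{\p{S_j\in I}}{j}.
\]
Given a starting height $h\ge0$, let $\Pos$ be the event that $h+S_j>0$ for all $1\le j\le n$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $n\ge1$, all $x_1,\ldots,x_n\in\R$ and all $h\ge0$ with $k=h+x_1+\cdots+x_n>0$,
\[
\frac{e^{\nu((-h,k))}}{Cn}\ \le\ \p{\Pos}\ \le\ \frac{Ce^{\nu((-h,k))}}{n}.
\]
\end{thm}

We first assemble the tools for the proof. For a finite set $R$, let $\rho_R$ be a uniformly random permutation of $R$, and let $\rho=\rho_{[n]}$. We identify a cycle with its set of elements, and write $B\in\rho$ when $B$ is a cycle of $\rho$. Direct counting gives
\begin{equation}\label{eq:count}
\p{\rho(R)=R}=\binom n{|R|}^{-1},\qquad \p{B\in\rho}=\frac1{|B|}\binom n{|B|}^{-1}.
\end{equation}
Hence $\nu(I)$ is the expected number of cycles $B\in\rho$ with $s(B)\in I$. Put $s^{\pm}(\rho_R)=\sum_{B\in\rho_R}s(B)^{\pm}$ and $D_m=-\min_{0\le j\le m}S_j$.

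\begin{lem}[\citealp{spitzer}, Theorem 2.2]\label{lem:spitzer}
For any real numbers $x_1,\ldots,x_n$, the random variables $\max_{0\le j\le n}S_j$ and $s^+(\rho)$ have the same law.
\end{lem}

We use two consequences. Changing all signs, and recalling that $S_n$ is constant, we see that $(D_n,S_n+D_n)$ has the law of $(s^-(\rho),s^+(\rho))$. Applying this to the numbers $x_i-\epsilon$, for small $\epsilon>0$, shows that there are as many orderings with all partial sums positive as permutations with all cycle sums positive.

Call $j\ge0$ a \emph{record} if $S_j>S_i$ for all $0\le i<j$; in particular $0$ is a record. For $b>0$, let $N_m(b)$ be the number of records $j\le m$ with $S_j<b$. Reversing the first $j$ steps gives
\begin{equation}\label{eq:dual}
\e N_m(b)=\sum_{j=0}^m\p{S_1,\ldots,S_j>0,\ S_j<b}.
\end{equation}
The next lemma substitutes for the Markov property. It holds for any exchangeable sequence $(X_1,\ldots,X_n)$.

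\begin{lem}\label{lem:records}
Let $0\le r\le m\le n$, and let $\tau$ be a stopping time with values in $\{r,\ldots,m,\infty\}$. The number of records $j$ with $\tau\le j\le m$ and $S_j<S_\tau+b$ is stochastically dominated by $N_{m-r}(b)$. In particular, $\e N_n(qb)\le q\,\e N_n(b)$ for all positive integers $q$.
\end{lem}

\begin{proof}
The number in question is zero if $\tau=\infty$. Otherwise it is at most the number of records of height less than $b$ for the walk with steps $(X_{\tau+1},\ldots,X_m)$. Given $\tau$ and $X_1,\ldots,X_\tau$, this sequence has the same law as $(X_m,\ldots,X_{\tau+1})$. The latter is an initial segment of $(X_m,\ldots,X_{r+1})$, which is distributed as $(X_1,\ldots,X_{m-r})$. This proves the first claim. For the second, bound the number of records with height in $[ib,(i+1)b)$ by taking $r=0$, $m=n$ and $\tau=\inf\{j:S_j\ge ib\}$, and sum over $0\le i<q$.
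\end{proof}

For $a,b>0$ define
\[
U(a,b)=\sum_{R\subseteq[n]}\binom n{|R|}^{-1}\p{s^-(\rho_R)<a,\ s^+(\rho_R)<b}.
\]

\begin{lem}\label{lem:U}
\textup{(i)} If $h>0$ and $k=h+s([n])>0$, then $U(h,k)=(n+1)\p{\Pos}$.

\textup{(ii)} For all positive integers $q,q'$, we have $U(qa,q'b)\le qq'\,U(a,b)$.
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem:spitzer}, $\p{\Pos}=\p{s^-(\rho)<h}$. The cycle lengths of $\rho$ sum to $n$, so by (\ref{eq:count}), writing $R=[n]\setminus B$,
\[
n\p{\Pos}=\sum_{B\ne\emptyset}|B|\,\p{B\in\rho,\ s^-(\rho)<h}
=\sum_{R\ne[n]}\binom n{|R|}^{-1}\p{s^-(\rho_R)+s(B)^-<h}.
\]
Since $s(B)=k-h-s^+(\rho_R)+s^-(\rho_R)$, we have
\[
s^-(\rho_R)+s(B)^-=\max\{s^-(\rho_R),\ h-k+s^+(\rho_R)\}.
\]
So the terms above are those of $U(h,k)$ with $R\ne[n]$. When $R=[n]$ the two conditions defining $U(h,k)$ coincide, and the term equals $\p{\Pos}$.

(ii) Applying Lemma \ref{lem:spitzer} to each $R$ gives $U(a,b)=\sum_{m=0}^n\p{D_m<a,\ S_m+D_m<b}$. Split according to the last time $l\le m$ at which $S_l=-D_m$. By (\ref{eq:dual}),
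\[
U(a,b)=\sum_{l=0}^n\e\left\{\I{S_l=-D_l>-a}\,V_l(b)\right\},
\]
where $V_l(b)$ is the value of $\e N_{n-l}(b)$ for the multiset left after $X_1,\ldots,X_l$ are removed. Lemma \ref{lem:records} now gives $U(a,q'b)\le q'U(a,b)$. Changing the signs of the $x_i$ exchanges the two arguments of $U$, which gives the other inequality.
\end{proof}

The following estimate is the heart of the argument. Mean values of products over cycles have been studied in depth when each factor depends only on the length of the cycle; see for example \citet{zacharovas}. Here the factor may be any function of the set of elements of the cycle.

\begin{prop}\label{prop:poisson}
There is an absolute constant $C_0$ with the following property. Let $\Omega$ be a finite set and let $f$ be any function from the subsets of $\Omega$ to $[0,1]$. Put
\[
W(f)=\e\prod_{B\in\rho_\Omega}(1+f(B)),\qquad \Lambda(f)=\e\sum_{B\in\rho_\Omega}f(B).
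\]
Then $|\log W(f)-\Lambda(f)|\le C_0$.
\end{prop}

\begin{proof}
We may take $f(\emptyset)=0$. Let $n=|\Omega|$. We prove by induction that
\begin{equation}\label{eq:induct}
|\log W(f)-\Lambda(f)|\le C\sum_{m=1}^n m^{-3/2},
\end{equation}
which is trivial for $n=0$. For $i,j\in\Omega$, define $f^{ij}$ on the subsets of $\Omega\setminus\{i\}$ by
\[
f^{ij}(B)=f(B\cup\{i\})\ \mbox{ if } j\in B,\qquad f^{ij}(B)=f(B)\ \mbox{ otherwise}.
\]
Thus $f^{ii}$ is just the restriction of $f$. Given that $\rho_\Omega(i)=j$, deleting $i$ from its cycle leaves a uniform permutation of $\Omega\setminus\{i\}$. Averaging over $i$ and $j$, and writing $f_i=f(\{i\})$, we get
\[
W(f)=\frac1{n^2}\sum_{i,j}\big(1+\I{i=j}f_i\big)W(f^{ij}),\qquad
\Lambda(f)=\frac1{n^2}\sum_{i,j}\big(\I{i=j}f_i+\Lambda(f^{ij})\big).
\]
Let $\Delta_{ij}=\Lambda(f^{ij})-\Lambda(f)$ and $w_{ij}=n^{-2}(1+\I{i=j}f_i)e^{\Delta_{ij}}$. The first identity reads
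\begin{equation}\label{eq:rec}
W(f)e^{-\Lambda(f)}=\sum_{i,j}w_{ij}\,W(f^{ij})e^{-\Lambda(f^{ij})}.
\end{equation}
The second says that $\sum_{i,j}\Delta_{ij}=-\sum_if_i$, and therefore
\begin{equation}\label{eq:weights}
\sum_{i,j}w_{ij}-1=\frac1{n^2}\Bigg(\sum_{i,j}\big(e^{\Delta_{ij}}-1-\Delta_{ij}\big)+\sum_if_i\big(e^{\Delta_{ii}}-1\big)\Bigg).
\end{equation}

It remains to bound the $\Delta_{ij}$. Let $\Omega_t$ contain each element of $\Omega$ independently with probability $t$. By (\ref{eq:count}) and the beta integral,
\begin{equation}\label{eq:beta}
\Lambda(f)=\int_0^1\e f(\Omega_t)\,\frac{dt}t,
\end{equation}
and the same formula holds for each $f^{ij}$. Let $d_i(t)=\e\{f(\Omega_t\cup\{i\})-f(\Omega_t\setminus\{i\})\}$. For $i\ne j$ let $d_{ij}(t)=F_{11}-F_{10}-F_{01}+F_{00}$, where $F_{uv}$ is the conditional mean of $f(\Omega_t)$ given $\I{i\in\Omega_t}=u$ and $\I{j\in\Omega_t}=v$. Then
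\begin{align*}
\e f^{ii}(\Omega_t\setminus\{i\})-\e f(\Omega_t)&=-t\,d_i(t),\\
\e f^{ij}(\Omega_t\setminus\{i\})-\e f(\Omega_t)&=tF_{11}+(1-t)F_{00}-\e f(\Omega_t)=t(1-t)\,d_{ij}(t).
\end{align*}
Consequently
\[
\Delta_{ii}=-\int_0^1d_i(t)\,dt,\qquad \Delta_{ij}=\int_0^1(1-t)\,d_{ij}(t)\,dt\quad(i\neq j).
\]
As $|d_i|\le1$ and $|d_{ij}|\le2$, all the $\Delta_{ij}$ lie in $[-1,1]$.

The variables $\chi_i=(\I{i\in\Omega_t}-t)/\sqrt{t(1-t)}$ and their products $\chi_i\chi_j$ over unordered pairs are orthonormal and have mean zero. Their inner products with $f(\Omega_t)$ are $\sqrt{t(1-t)}\,d_i(t)$ and $t(1-t)\,d_{ij}(t)$. Since $f(\Omega_t)$ has variance at most $1/4$, Bessel's inequality gives
\[
t(1-t)\sum_id_i(t)^2\le\frac14,\qquad t^2(1-t)^2\sum_{i\ne j}d_{ij}(t)^2\le\frac12 .
\]
By Minkowski's inequality,
\begin{align*}
\Big(\sum_i\Delta_{ii}^2\Big)^{1/2}&\le\int_0^1\frac{dt}{2\sqrt{t(1-t)}}=\frac\pi2,\\
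\Big(\sum_{i\ne j}\Delta_{ij}^2\Big)^{1/2}&\le\int_0^1\min\{2n,1/t\}\,dt=1+\log(2n).
\end{align*}
For $|y|\le1$ we have $0\le e^y-1-y\le y^2$ and $|e^y-1|\le2|y|$. Using Cauchy--Schwarz for the last sum in (\ref{eq:weights}), we find
\[
\Big|\sum_{i,j}w_{ij}-1\Big|\le\frac{(1+\log(2n))^2+\pi^2/4+\pi\sqrt n}{n^2}=O(n^{-3/2}).
\]
Also $\sum_{i,j}w_{ij}\ge1/e$, so $|\log\sum_{i,j}w_{ij}|\le Cn^{-3/2}$ for all $n\ge1$. By (\ref{eq:rec}), this completes the inductive proof of (\ref{eq:induct}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $\log U(a,b)=\nu((-a,b))+O(1)$ for all $a,b>0$. Subsets of the set of cycles of $\rho$ correspond to sets $R$ with $\rho(R)=R$. So expanding the product and using (\ref{eq:count}) gives
\begin{equation}\label{eq:expand}
W(f)=\sum_{R\subseteq[n]}\binom n{|R|}^{-1}\,\e\prod_{B\in\rho_R}f(B).
\end{equation}
Take $f(B)=\I{-a<s(B)<b}$. If $s^-(\rho_R)<a$ and $s^+(\rho_R)<b$, then $f(B)=1$ for every $B\in\rho_R$. Proposition \ref{prop:poisson} thus yields
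\[
U(a,b)\le W(f)\le e^{C_0+\nu((-a,b))}.
\]

For the lower bound we compare $U$ with its Laplace transform, as is customary for renewal functions \citep[Chapter III]{bertoin}. Let $g(y)=\exp(-y^-/a-y^+/b)$. For $\theta\in\{1,2\}$, let $W_\theta$ be the value of $W(f)$ when $f(B)=g(s(B))^\theta$. If $\xi,\xi'$ are independent exponential variables of mean one, then (\ref{eq:expand}) says that
\[
W_\theta=\e\,U(a\xi/\theta,\ b\xi'/\theta).
\]
Since $U$ is increasing and $\e\lceil\xi\rceil\le2$, Lemma \ref{lem:U}(ii) gives
\[
W_1\le4U(a,b)\qquad\mbox{and}\qquad W_1\le4W_2 .
\]
By Proposition \ref{prop:poisson}, $|\log W_\theta-\int g^\theta d\nu|\le C_0$. The second inequality therefore implies
\begin{equation}\label{eq:gg}
\int(g-g^2)\,d\nu\le2C_0+\log4 .
\end{equation}
On $(-a,b)$ we have $g>1/e$, and so $1\le g+e(g-g^2)$. As $g\ge g^2$ everywhere, it follows that
\[
\nu((-a,b))\le\int g\,d\nu+C\le\log W_1+C\le\log U(a,b)+C .
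\]
With Lemma \ref{lem:U}(i), this proves the theorem when $h>0$.

If $h=0$, replace each $x_i$ by $x_i-\epsilon$ and $h$ by $\epsilon/2$, so that $k$ becomes $k-(n-\frac12)\epsilon$. For small $\epsilon>0$ this changes neither the event $\Pos$ nor any of the events $\{-h<S_j<k\}$ with $1\le j<n$. The term $j=n$ contributes at most $1$ to $\nu((-h,k))$, so this case follows from the previous one.
\end{proof}

Since $g-g^2$ is bounded below on $[b,2b]$, inequality (\ref{eq:gg}) also shows that for every multiset,
\begin{equation}\label{eq:dyadic}
\nu([b,2b])\le C\qquad\mbox{for all }b>0 .
\end{equation}

\section{Multisets with bounded second moment}\label{sec:second}

In this section $h=0$, $k=x_1+\cdots+x_n>0$ and $p=\p{\Pos}$.

\begin{thm}\label{thm:second}
For all real $x_1,\ldots,x_n$ with sum $k>0$, and all $a>0$,
\[
\frac kn\cdot\frac{\sum_i|x_i|}{\sum_ix_i^2}\ \le\ p\ \le\ \frac{k+a}{\sum_i\min\{x_i^+,a\}}.
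\]
\end{thm}

It is classical that $p\ge1/n$ always, and that $p\le k/n$ when the $x_i$ are integers; both facts also follow from (\ref{eq:np}) below. So the lower bound is attained whenever all $x_i\in\{-1,0,1\}$. For integers with $\sum x_i^2\le K\sum|x_i|$, it shows that $k/(Kn)\le p\le k/n$, whatever the value of $k$.

\begin{proof}[Proof of Theorem \ref{thm:second}]
A \emph{word} is an ordering of a subset of $[n]$, possibly empty. We write $s(w)$ for the sum of the $x_i$ over the letters $i$ of $w$, and $\first(w)$ and $\last(w)$ for the values $x_i$ of its first and last letters. A word is \emph{positive} if all its nonempty prefixes have positive sum. Let $\mathcal P$ be the set of pairs of words $(u,w)$ such that $uw$ is an ordering of $[n]$, $u$ is positive, and $s(u)<k$. The last condition is equivalent to $s(w)>0$. For any function $\phi$,
\begin{equation}\label{eq:marked}
n!\,p\sum_i\phi(x_i)=\sum_{(u,w)\in\mathcal P}\phi(\first(w)).
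\end{equation}
Indeed, by Lemma \ref{lem:spitzer} the left side counts permutations with all cycle sums positive and one marked element $i$, with weight $\phi(x_i)$. Write the cycle through $i$ as a word $w$ beginning with $i$. By the same lemma, the choices for the other cycles are equinumerous with the positive orderings $u$ of the other letters.

Reversing $u$ turns (\ref{eq:marked}) into
\begin{equation}\label{eq:markedrec}
p\sum_i\phi(x_i)=\e\sum_{j\ \mathrm{record},\ S_j<k}\phi(X_{j+1}).
\end{equation}
The case $\phi=1$, a finite form of a recurrence used by \citet{ad} and \citet{vw}, is
\begin{equation}\label{eq:np}
np=\e N_{n-1}(k).
\end{equation}
Now take $\phi(y)=\min\{y^+,a\}$ in (\ref{eq:markedrec}). The last record in the sum contributes at most $a$. Each of the others contributes at most the height gained at the following record, and these gains total less than $k$. This proves the upper bound.

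For the lower bound take $\phi(y)=y^2$. Given a word $w$ with $s(w)>0$, let $\mu(w)$ be the least sum of a nonempty prefix of $w$, and put $G(w)=\mu(w)^+$ and $D(w)=\mu(w)^-$. Let $w'$ be obtained by moving the first letter of $w$ to the end. Since $s(w')>0$, the least sum of a proper prefix of $w'$, the empty one included, is $-D(w')$. Hence $\mu(w)=\first(w)-D(w')$. We square this relation, as \citet{kingman} did for waiting times in queues:
\[
G(w)^2+D(w)^2=\first(w)^2-2D(w')\last(w')+D(w')^2 .
\]
The map $(u,w)\mapsto(u,w')$ permutes $\mathcal P$. Summing over $\mathcal P$ and using (\ref{eq:marked}), we get
\begin{equation}\label{eq:sigma}
n!\,p\sum_ix_i^2=\Sigma_1+2\Sigma_2,\qquad
\Sigma_1=\sum_{\mathcal P}G(w)^2,\qquad \Sigma_2=\sum_{\mathcal P}D(w)\last(w).
\end{equation}

We first bound $\Sigma_1$. For a positive ordering $v$ of $[n]$, with partial sums $S_j$, call $j\in\{0,\ldots,n-1\}$ a \emph{cut} if $S_i>S_j$ for all $j<i\le n$. The pairs in $\mathcal P$ with $G(w)>0$ are exactly those obtained by splitting a positive ordering at a cut. If the cuts of $v$ are $0=j_1<\cdots<j_{c(v)}$, and $j_{c(v)+1}=n$, then splitting at $j_l$ gives $G(w)=S_{j_{l+1}}-S_{j_l}$. These values sum to $k$, so their squares sum to at least $k^2/c(v)$. The cuts are also exactly the positions at which $v$ can be rotated to give a positive ordering. Each of the $(n-1)!$ cyclic orders has a positive rotation, namely the one starting after the last minimum of the partial sums. Therefore
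\begin{equation}\label{eq:sigma1}
\Sigma_1\ge k^2\sum_{v\ \mathrm{positive}}\frac1{c(v)}=(n-1)!\,k^2 .
\end{equation}

We turn to $\Sigma_2$. Call a word $\alpha$ \emph{low} if $s(\alpha)$ is at most the sum of every prefix of $\alpha$, the empty one included. Call a nonempty word $\beta$ a \emph{drop} if $s(\beta)\le0$ and all its proper nonempty prefixes have positive sum. Following the successive weak minima of $w$ shows that $D(w)$ is the sum of $|s(\beta)|$ over all factorizations $w=\alpha\beta\gamma$ with $\alpha$ low and $\beta$ a drop. Here $s(\gamma)\ge s(w)>0$, so $\gamma$ is nonempty. Thus
\[
\Sigma_2=\sum|s(\beta)|\last(\gamma),
\]
summed over all $(u,\alpha,\beta,\gamma)$ such that $u\alpha\beta\gamma$ is an ordering of $[n]$, $\alpha$ is low, $\beta$ is a drop, and $u$ is positive with $s(u)<k$.

Every word $z$ factors uniquely as $\alpha u$ with $\alpha$ low and $u$ positive, by splitting at its last minimum. Moreover, $s(u)$ is then the largest sum of a suffix of $z$. Fix $\beta$, and let $v$ be the reversal of $z=\alpha u$ followed by the reversal of $\gamma$. This is a bijection from the triples $(u,\alpha,\gamma)$ to the pairs $(v,j)$, where $v$ is an ordering of the letters outside $\beta$ and $j=|z|$ is an index such that the partial sums of $v$ up to time $j$ are all less than $k$. Under it, $\last(\gamma)$ becomes the $(j+1)$st step of $v$.

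Since $s(v)=k-s(\beta)\ge k$, some partial sum of $v$ is at least $k$. For fixed $v$, the sum of the $(j+1)$st steps over the allowed $j$ is the first such partial sum. Hence
\begin{equation}\label{eq:sigma2}
\Sigma_2\ge k\sum_{\beta\ \mathrm{drop}}|s(\beta)|\,(n-|\beta|)!\ \ge\ (n-1)!\,k\sum_ix_i^-,
\end{equation}
where we kept only the drops of length one. Finally, $k+2\sum_ix_i^-=\sum_i|x_i|$, so (\ref{eq:sigma}), (\ref{eq:sigma1}) and (\ref{eq:sigma2}) give the lower bound.
\end{proof}

\begin{cor}\label{cor:second}
If $\frac1n\sum_ix_i^2\le K\big(\frac1n\sum_i|x_i|\big)^2$, then for every value of $k>0$,
\[
\frac1{2K}\left(\frac1n+\frac k{\sum_i|x_i|}\right)\le p\le4K\left(\frac1n+\frac k{\sum_i|x_i|}\right).
\]
\end{cor}

\begin{proof}
Necessarily $K\ge1$. The lower bound follows from Theorem \ref{thm:second} and $p\ge1/n$. For the upper bound take $a=\sum x_i^2/\sum|x_i|\le K\sum|x_i|/n$. Since $\min\{y,a\}\ge y-y^2/(4a)$ and $\sum x_i^+\ge\frac12\sum|x_i|$, we have $\sum\min\{x_i^+,a\}\ge\frac14\sum|x_i|$.
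\end{proof}

\section{Ballot theorems for all random walks}\label{sec:walks}

Now let $X_1,X_2,\ldots$ be independent copies of an arbitrary real random variable $X$, with partial sums $S_j$. Fix $n\ge1$, $h\ge0$ and a Borel set $I\subseteq(0,\infty)$ with $\p{h+S_n\in I}>0$. Let $\mathbf Q$ be the law of the walk conditioned on $h+S_n\in I$. Put $r=\lfloor n/2\rfloor$ and
\[
\delta=\frac{\p{h+S_n\in I}}{\sup_{z\in\R}\p{z+S_{n-r}\in I}},\qquad L=\log\frac e\delta .
\]
Then $\p{h+S_n\in I}\le\delta\le1$. The number $\delta$ measures how typical the endpoint is. It is bounded away from zero whenever a local limit theorem holds and the endpoint stays in a region where the limiting density is bounded below.

We use two properties of $\mathbf Q$. First, given the multiset $\{X_1,\ldots,X_n\}$, the order of the steps is uniform under $\mathbf Q$. Second, conditioning on the first $r$ steps shows that
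\begin{equation}\label{eq:density}
\eq F\le\delta^{-1}\,\e F\qquad\mbox{for every nonnegative function $F$ of }X_1,\ldots,X_r .
\end{equation}

\begin{thm}\label{thm:walk}
Suppose $I\subseteq[k,2k]$, and let $Z=\exp\big\{\sum_{j=1}^n\p{-h<S_j<k}/j\big\}$. Then, with an absolute constant $C$,
\[
\frac{Z}{CLn}\ \le\ \p{\Pos\mid h+S_n\in I}\ \le\ \frac{CLZ}n .
\]
\end{thm}

\begin{proof}
For $j\le m$, let $F_{j,m}$ be the fraction of the $j$-element subsets of $[m]$ over which the sum of the $X_i$ lies in $(-h,k)$. Conditioning on the multiset of steps, and applying Theorem \ref{thm:main} and (\ref{eq:dyadic}), gives
\[
\q{\Pos}=\Theta\Bigg(\frac1n\,\eq\exp\Bigg\{\sum_{j=1}^n\frac{F_{j,n}}j\Bigg\}\Bigg).
\]
Let $J=\lfloor r/L\rfloor$, $Y=\sum_{j\le J}F_{j,r}/j$ and $Y^*=\sum_{j\le J}F_{j,n}/j$. Since $n\le3L(J+1)$, we have $\sum_{J<j\le n}1/j\le1+\log(3L)$. Hence
\begin{equation}\label{eq:trunc}
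C^{-1}\eq e^{Y^*}\le n\q{\Pos}\le CL\,\eq e^{Y^*},\qquad \frac Z{CL}\le e^{\e Y}\le Z .
\end{equation}
So it suffices to show that $\eq e^{Y^*}$ is within a constant factor of $e^{\e Y}$. This is clear if $J=0$, so assume $J\ge1$.

The variable $F_{j,r}$ is a $U$-statistic of order $j$ with a kernel taking values in $[0,1]$. By \citet[Section 5]{hoeffding}, for all real $\theta$,
\[
\e e^{\theta(F_{j,r}-\e F_{j,r})}\le\exp\left\{\frac{\theta^2}{8\lfloor r/j\rfloor}\right\}\le\exp\left\{\frac{\theta^2j}{4r}\right\}.
\]
Let $\sigma=\sum_{j\le J}j^{-1/2}\le2\sqrt J$. Then $Y-\e Y$ is the convex combination of the variables $\sigma j^{-1/2}(F_{j,r}-\e F_{j,r})$ with weights $j^{-1/2}/\sigma$. By convexity, $\e e^{\theta(Y-\e Y)}\le e^{\theta^2J/r}$. Taking $\theta=\pm L$, and using H\"older's inequality and (\ref{eq:density}),
\begin{equation}\label{eq:holder}
\eq e^{\pm(Y-\e Y)}\le\big(\delta^{-1}\e e^{\pm L(Y-\e Y)}\big)^{1/L}\le\big(\delta^{-1}e^L\big)^{1/L}\le e^2 .
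\end{equation}
Now $Y^*$ is the average of $Y$ over all reorderings of $X_1,\ldots,X_n$. By exchangeability under $\mathbf Q$ and Jensen's inequality,
\[
e^{\eq Y}\le\eq e^{Y^*}\le\eq e^Y .
\]
By (\ref{eq:holder}), the left side is at least $e^{\e Y-2}$ and the right side is at most $e^{\e Y+2}$.
\end{proof}

When the endpoint is small compared with the range of the walk, we can identify the constant. Let $V(b)=\e N_\infty(b)$ be the expected number of records of height less than $b$. This is the renewal function of the strict ascending ladder heights, and it is finite.

\begin{thm}\label{thm:asymp}
Suppose $h=0$ and $I\subseteq[k,k']$ with $k>0$. Let $T=\inf\{j:S_j\ge k'\}$ and $\epsilon=\e\min\{T/n,1\}$. Then, with an absolute constant $C$,
\[
\left(1-\frac{C\epsilon^{1/4}}\delta\right)\frac{V(k)}n\ \le\ \p{\Pos\mid S_n\in I}\ \le\ \left(1+\frac{C\epsilon^{1/4}}\delta\right)\frac{V(k')}n .
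\]
\end{thm}

In particular, $\p{\Pos\mid S_n=k}\sim V(k)/n$ as soon as $\delta$ is bounded below and $T/n\to0$ in probability. The law of $X$ may vary with $n$. For a fixed lattice walk attracted to a stable law, this is the small deviation theorem of \citet{vw}.

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. By (\ref{eq:np}), $n\q{\Pos}=\eq N_{n-1}(S_n)$, which lies between $\eq N_{n-1}(k)$ and $\eq N_{n-1}(k')$. Fix $b\in\{k,k'\}$, and write $N_m=N_m(b)$ and $V=V(b)$. We show that $|\eq N_{n-1}-V|\le C\epsilon^{1/4}V/\delta$.

The Markov property at the $i$th record gives $\e\{(N_\infty-i+1)\I{N_\infty\ge i}\}\le\p{N_\infty\ge i}V$. Summing over $i$ yields $\e N_\infty^2\le2V^2$. Let $1\le\ell\le r$. If $T\le\ell$ then $N_\infty=N_\ell$, so by Cauchy--Schwarz,
\begin{equation}\label{eq:a1}
0\le V-\e N_\ell\le V\sqrt{2\p{T>\ell}}.
\end{equation}

Next, let $\bar N$ be the average of the copies of $N_\ell$ computed from $\lfloor r/\ell\rfloor$ disjoint blocks of $\ell$ steps among the first $r$. It has the same mean as $N_\ell$ under both $\mathbf P$ and $\mathbf Q$. Under $\mathbf P$ its variance is at most $2V^2/\lfloor r/\ell\rfloor$. By (\ref{eq:density}),
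\begin{equation}\label{eq:a2}
|\eq N_\ell-\e N_\ell|\le\delta^{-1}\e|\bar N-\e\bar N|\le2\delta^{-1}V\sqrt{\ell/r}.
\end{equation}

Finally, apply Lemma \ref{lem:records} under $\mathbf Q$, with $m=2r$ and $\tau$ the first record in $(r,2r]$. It shows that $N_{2r}-N_r$ is stochastically dominated by $N_r$. As $n-1\le2r$, we get $\eq N_{n-1}^2\le4\eq N_r^2\le8V^2/\delta$. Also $\q{T>\ell}\le\p{T>\ell}/\delta$, so by Cauchy--Schwarz,
\begin{equation}\label{eq:a3}
0\le\eq N_{n-1}-\eq N_\ell\le\delta^{-1}V\sqrt{8\p{T>\ell}}.
\end{equation}

Choose $\ell=\lceil r\sqrt\epsilon\,\rceil$. Since $\epsilon\ge1/n$ and $r\ge n/3$, we have $\ell/r\le4\sqrt\epsilon$ and $\p{T>\ell}\le\epsilon n/\ell\le3\sqrt\epsilon$. Adding (\ref{eq:a1}), (\ref{eq:a2}) and (\ref{eq:a3}) finishes the proof.
\end{proof}

We close this section by recovering the order $k/n$ under a hypothesis that does not restrict $k$ to the diffusive range.

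\begin{cor}\label{cor:walk}
Suppose $\p{X>0}>0$, and let $A,K>0$. There is $c>0$, depending only on $X$, such that the following holds. If $h=0$, $I=[k,k+A)$ with $k>0$, and
\[
\p{S_n\in I}\ge e^{-cn},\qquad \e\{X_1^2\mid S_n\in I\}\le K,
\]
then $\p{\Pos\mid S_n\in I}=\Theta(\max\{k,1\}/n)$, with constants depending only on $X$, $A$ and $K$.
\end{cor}

\begin{proof}
Choose $a>0$ with $q=\p{X\ge a}>0$, and put $c=q/16$. Let $E$ be the event that at least $qn/2$ of the first $n$ steps are $a$ or more. By the Chernoff bound, $E$ fails with $\mathbf P$-probability at most $e^{-qn/8}$, hence with $\mathbf Q$-probability at most $e^{-cn}$. The upper bound of Theorem \ref{thm:second} gives
\[
\q{\Pos}\le\frac{2(k+A+a)}{qan}+e^{-cn}.
\]
For large $n$, Markov's inequality shows that $E$ and $\{\sum_{i\le n}X_i^2\le4Kn\}$ both occur with $\mathbf Q$-probability at least $1/2$. The lower bound of Theorem \ref{thm:second} then gives $\q{\Pos}\ge qak/(16Kn)$. The bound $\q{\Pos}\ge1/n$ covers $k\le1$. It also covers bounded $n$, because $k\le n\sqrt K$.
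\end{proof}

To see that this contains the theorem of \citet{abr}, let $X$ have mean zero and finite positive variance, and let $A$ be at least the span if $X$ is lattice. The local limit theorem of Gnedenko and \citet{stone} implies that $\p{z\le S_n<z+A}$ is $O(n^{-1/2})$ uniformly in $z$, and is $\Theta(n^{-1/2})$ for $z=O(\sqrt n)$ and $n$ large. So for $k=O(\sqrt n)$ the first hypothesis holds, and
\[
\e\{X_1^2\mid S_n\in I\}\le\e X^2\cdot\frac{\sup_z\p{z+S_{n-1}\in I}}{\p{S_n\in I}}=O(1).
\]

\section{Examples and counterexamples}\label{sec:examples}

Throughout this section $h=0$.

\subsection{Multisets with two scales}
Let $m\le n/2$ be odd, with $n-m$ even, and let $M\ge\sqrt n$. Take $(m+1)/2$ copies of $M$, $(m-1)/2$ copies of $-M$, and $(n-m)/2$ copies of each of $1$ and $-1$. The sum is $k=M$. We claim that
\[
\p{\Pos}=\Theta\big((mn)^{-1/2}\big).
\]
The choices $(m,M)=(1,n)$ and $(m,M)=(n^{1/4},\sqrt n)$ are the multisets behind the two counterexamples of \citet{abr}. The claim shows that the bounds $n^{-1/2}$ and $n^{-5/8}$ which they predicted heuristically for these multisets are the true orders.

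By (\ref{eq:beta}) with $\Omega=[n]$, we have $\nu((0,M))=\int_0^1P(t)\,dt/t$, where $P(t)=\p{0<s(\Omega_t)<M}$. Recall that the point probabilities of a binomial variable with parameters $l$ and $t$ are $O((lt(1-t))^{-1/2})$. Since $P(t)\le nt$, the range $t<1/n$ contributes $O(1)$. Given the rest of $\Omega_t$, at most one value of the number of copies of $M$ puts $s(\Omega_t)$ in $(0,M)$. So $P(t)=O((mt(1-t))^{-1/2})$, and the range $t>1/m$ also contributes $O(1)$.

In between, $\Omega_t$ contains a copy of $\pm M$ with probability at most $mt$. The sum of its other elements is symmetric. It is zero with probability $O((nt(1-t))^{-1/2})$, and has absolute value at least $M$ with probability at most $nt/M^2\le t$. Hence $P(t)=\frac12+O(mt+(nt(1-t))^{-1/2})$. This gives $\nu((0,M))=\frac12\log(n/m)+O(1)$, and Theorem \ref{thm:main} proves the claim.

\subsection{Symmetric walks}
Let $X$ be symmetric and not identically zero, with no other assumption, and put $\psi=\e\min\{X^2/k^2,1\}$. Then the quantity $Z$ of Theorem \ref{thm:walk} satisfies
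\[
Z=\Theta\big(\min\{n,1/\psi\}^{1/2}\big),
\]
with constants depending only on $\p{X\ne0}$. To see this, recall the inequality of \citet{esseen}: if $X'$ is an independent copy of $X$ and $b>0$, then
\[
\sup_z\p{|S_j-z|\le b}\le C\big(j\,\e\min\{(X-X')^2/b^2,1\}\big)^{-1/2}.
\]
By symmetry, $|X-X'|\ge|X|$ with probability at least $1/2$ given $X$. So $\p{|S_j|<k}\le C(j\psi)^{-1/2}$ and, letting $b\to0$, $\p{S_j=0}\le C(j\p{X\ne0})^{-1/2}$. Truncation at $k$ and Chebyshev's inequality give $\p{|S_j|\ge k}\le j\psi$. Now sum $\p{0<S_j<k}=\frac12\p{0<|S_j|<k}$ against $1/j$, treating $j\le1/\psi$ and $j>1/\psi$ separately.

\subsection{Optimality of the diffusive range}
\citet{abr} suggested that their finite variance counterexample should extend to any $k=\omega(\sqrt n)$. Theorem \ref{thm:walk} gives a short proof.

\begin{prop}
Let $k_n$ be integers with $K_n=k_n/\sqrt n\to\infty$. There is a symmetric integer random variable $X$ of finite variance such that $\p{\Pos\mid S_n=k_n}=o(k_n/n)$ along a subsequence.
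\end{prop}

\begin{proof}
Choose an infinite set $\mathcal N$ on which the $k_n$ are distinct and at least $2$, and for which $\sum_{n\in\mathcal N}K_n^{-2}\le1/4$. For $n\in\mathcal N$, let $X$ take each of the values $\pm k_n$ with probability $(K_nk_n)^{-2}$. Divide the remaining mass equally among $-1$, $0$ and $1$. The variance is finite, and $n\p{X=k_n}=K_n^{-4}$ for $n\in\mathcal N$.

Consider the paths with exactly one step equal to $k_n$. By the local limit theorem, for large $n\in\mathcal N$,
\[
\p{S_n=k_n}\ge K_n^{-4}\Big(\p{S_{n-1}=0}-K_n^{-4}\sup_z\p{S_{n-2}=z}\Big)=\Omega(K_n^{-4}n^{-1/2}).
\]
Thus $L=O(\log K_n)$. Symmetry gives $Z=O(\sqrt n)$. By Theorem \ref{thm:walk}, the conditional probability is $O(n^{-1/2}\log K_n)=o(k_n/n)$.
\end{proof}

\subsection{Optimality of the logarithmic factor}
Both bounds in Theorem \ref{thm:walk} are attained, up to constants, with $L$ arbitrarily large.

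For the upper bound, let $X$ be uniform on $\{1,2n\}$ and let $I=\{n\}$. The conditioning forces every step to be $1$, so $\q{\Pos}=1$. We have $Z\le\exp\{\sum_j2^{-j}/j\}=2$ and $L\le1+n\log2$. Hence $\q{\Pos}=\Omega(LZ/n)$.

For the lower bound, let $X$ take the values $1$, $-1$ and $3n$ with probabilities $\frac34$, $\frac14-\frac1{8n}$ and $\frac1{8n}$, and let $I=\{2n+1\}$. The conditioning forces one step to be $3n$ and all others to be $-1$, so $\q{\Pos}=1/n$. We have $\p{S_n\in I}\ge8^{-n}$, so $L=O(n)$. Hoeffding's inequality, applied to the variables $\min\{X_i,1\}$, gives $\p{0<S_j<2n+1}\ge1-e^{-j/8}-j/(8n)$, so $Z=\Omega(n)$. Hence $\q{\Pos}=O(Z/(Ln))$.

In both examples, Theorem \ref{thm:walk} itself shows that $L$ has order $n$.

\section{Conclusion}\label{sec:conclusion}

Theorem \ref{thm:main} settles the order of the ballot probability for multisets, but we have not found its best constants. The two constants cannot be equal. With $h=0$, the ratio $n\p{\Pos}e^{-\nu((0,k))}$ is $1$ for Bertrand's election with margin one, and tends to $e^{-\gamma}$, where $\gamma$ is Euler's constant, when all the $x_i$ are positive. It would be good to know the extreme values of this ratio. We have also proved the asymptotic formula of Theorem \ref{thm:asymp} only for $h=0$, and we have not addressed the question of \citet{abr} about Markov chains.

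Proposition \ref{prop:poisson} makes no use of the real line. \citet{bz} have recently extended the passage from orderings to cycles to convex hulls of vectors in $\R^d$. It is natural to ask whether the two can be combined to give ballot theorems for multisets of vectors.

\end{document}
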